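# A SHORT PROOF THAT PEANO ARITHMETIC MAY NOT BE INTERPRETABLE IN THE MONADIC THEORY OF ORDER

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Lifsches and Shelah proved that after a suitable class forcing no chain interprets Peano arithmetic in monadic second-order logic, even with parameters. We give a short, self-contained proof. One finite combinatorial lemma shows that in a theory-preserving shuffling a single piece of the chain decides the outcome. A symmetry of the forcing shows that no piece can do so.

## 0. Introduction

A theory may contain another one computationally, through a *reduction* of its decision problem, or semantically, through an *interpretation* of a model. For the monadic theory of chains (linear orders) the two notions come apart.

True arithmetic reduces to the monadic theory of the real line ([Sh] under CH, [GuSh1] in ZFC). Yet by [GuSh] Peano arithmetic cannot be interpreted in a short chain, that is, one embedding neither $\omega_1$ nor its reverse. For arbitrary chains the answer depends on set theory. Relative to a weakly compact cardinal, it is consistent that the monadic theory of $\omega_2$ interprets the full second-order theory of $\omega_2$ [GMS]. In the opposite direction, Lifsches and Shelah [LiSh] proved:

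**Theorem.** *There is a class forcing $P$ such that in $V^P$ neither Peano arithmetic nor the weak set theory $T$ of §1 is interpretable, or even weakly interpretable, in the monadic second-order theory of chains.*

As in [LiSh], the ground model satisfies GCH, which a preliminary class forcing can arrange. The only other proof we know is the extension to random graphs in [LiSh1], which quotes the preservation theorem of [LiSh] and adds further combinatorics.

We keep the strategy of those papers. Partial theories come from [Sh], and the localization of an interpretation at a cut comes from [GuSh]. Shuffling along semi-clubs, the preservation of theories under it, and the idea of complementing a tail of a generic semi-club come from [LiSh]. There are three simplifications.

1. We shuffle along five pieces instead of two, and prove that such a shuffling acts as a projection (Proposition 3.5). This replaces the auxiliary theories $T_k$, the vicinities and the seven-step argument of [LiSh]. It also removes the separate appeal to [GuSh] for countable cofinality.
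2. We prove preservation by a direct induction on quantifier depth. The reduction of $Th$ to $ATh$ and $WTh$ ([Sh], Theorem 4.4), on which the earlier proof rests, is not used.
3. We compute with sums of theories from the start. So the argument need not be given for a regular cardinal and then repeated for general chains.

We quote without proof only Ramsey's theorem, the $\Delta$-system lemma and the basic theorem on class forcing stated in §5.

In §1 we extract from an interpretation a coding of finite relations, and §2 recalls partial theories. In §3 we show that a partition of the chain which preserves theories has a deciding piece, and that this piece is "major". In §4 we construct such partitions. All this takes place in ZFC. The forcing is defined in §5.

The contradiction, in §6, runs as follows. Two generic semi-clubs, complementary on a tail, divide the chain into five pieces. Three of them are not major, so the deciding piece lies where the semi-clubs disagree. Shuffling along one semi-club or the other therefore gives different elements. By genericity, it gives the same element.

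## 1. The notion of coding

A *tuple* $\bar X$ in a chain $C$ is a finite sequence of subsets of $C$. Monadic formulas quantify over points and over arbitrary subsets.

**Definition 1.1.** A chain $C$ *weakly interprets* a first-order theory if there are a model $M$ of it, a number $d$, and a map $\nu$ from a set of $d$-tuples onto $M$ with the following property. The domain of $\nu$, and the preimages of equality and of the relations of $M$, are monadically definable in $C$ with parameters. (Functions are treated as relations.)

The theory $T$, in one binary relation $\varepsilon$, has the axioms

(a) $\forall x\,\exists y\,\forall z\,(z\,\varepsilon\,y\leftrightarrow z=x)$,

(b) $\forall x\,\forall y\,\exists u\,\forall z\,(z\,\varepsilon\,u\leftrightarrow z\,\varepsilon\,x\vee z\,\varepsilon\,y)$,

(c) $\exists x\,\forall z\,\neg(z\,\varepsilon\,x)$.

**Remark 1.2.** It suffices to prove that no chain weakly interprets $T$. Indeed, every model of Peano arithmetic defines a model of $T$: let $x\,\varepsilon\,y$ mean that the $x$-th binary digit of $y$ is $1$. Also, since $T$ is finite, a single monadic sentence says that given formulas define a model of $T$ for some parameters. If that sentence fails in every chain, then the monadic theory of chains refutes it. This excludes interpretations in all models and all consistent extensions of that theory.

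**Definition 1.3.** A *coding* in $C$ consists of a map $\nu$ from a set of $d$-tuples onto an infinite set $M$, and a monadic formula $\Theta$, such that for every finite $\rho\subseteq M^2$ there is a tuple $\bar W_\rho$ satisfying
$$C\models\Theta(\bar X,\bar Y,\bar W_\rho)\iff \nu\bar X,\ \nu\bar Y\text{ are defined and }(\nu\bar X,\nu\bar Y)\in\rho$$
for all $d$-tuples $\bar X,\bar Y$.

**Lemma 1.4.** *A chain that weakly interprets $T$ has a coding.*

**Proof.** In a model $M$ of $T$, every finite subset is the set of members of some element. So $M$ is infinite. Call $z$ a code for $(x,y)$ if the sets of members of the members of $z$ are exactly $\{x\}$ and $\{x,y\}$. This is a first-order condition, every pair has a code, and a code determines its pair. Hence the formula "some member of $w$ is a code for $(x,y)$" defines every finite relation as $w$ varies. Let $\Theta$ be its monadic translation, and include the parameters of the interpretation in $\bar W_\rho$. ∎

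## 2. Partial theories

This section is standard material from [Sh]. Chains may be empty.

**Definition 2.1.** Write $X<Y$ if every point of $X$ precedes every point of $Y$. For an $l$-tuple $\bar X$ in $C$, let $Th^0(C,\bar X)$ record which atomic statements $X_i\subseteq X_j$ and $X_i<X_j$ hold, and let
$$Th^{n+1}(C,\bar X)=\{Th^n(C,\bar X,Y):Y\subseteq C\}.$$
The values of $Th^n$ on $l$-tuples are called *theories*. They are hereditarily finite and form a finite set $\mathcal T_{n,l}$. For $D\subseteq C$, the theory of $\bar X$ *on* $D$, written $Th^n(D,\bar X)$, is that of the restriction of $\bar X$ to $D$.

Singletons are definable from inclusion. So the truth of any given monadic formula is determined by $Th^n$ for some $n$.

**Lemma 2.2 (composition).** *The theory of a tuple on an ordered sum $\sum_{i\in I}C_i$ depends only on the chain $I$ and the theories $t_i$ on the summands. Denoting it by $\sum_i t_i$, we have at every positive depth*
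$$\sum_i t_i=\Big\{\sum_i u_i: u_i\in t_i\text{ for all }i\Big\}.\tag{1}$$

**Proof.** An atomic statement fails in the sum exactly when it fails in a summand, or it is $X<Y$ and some summand meeting $Y$ precedes one meeting $X$. A summand meets $X$ exactly when $X<X$ fails in it. This settles depth $0$. A subset of the sum is an arbitrary choice of subsets of the summands, which gives the induction step and (1). ∎

In particular, consecutive terms of a sum may be grouped at will. If $x$ maps a set of ordinals into $\mathcal T_{n,l}$, we write $\Sigma x$ for the sum of all its terms, and $x[i,j)$ for the sum of those with index in $[i,j)$. An empty sum is the theory of the empty chain.

**Lemma 2.3 (additive Ramsey theorem).** *Let $\lambda$ be an infinite regular cardinal, and let $x$ map a subset of $\lambda$ into $\mathcal T_{n,l}$. There are an unbounded $H\subseteq\lambda$ and a theory $c$ such that $x[i,j)=c$ for all $i<j$ in $H$.*

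**Proof.** Take an ultrafilter $\mathcal U$ on $\lambda$ containing the tails. For each $i$ there is $c_i$ with $\{j:x[i,j)=c_i\}\in\mathcal U$, and there is $c$ with $I=\{i:c_i=c\}\in\mathcal U$. Put $i_0=\min I$. For $i\in I$, the equality $x[i,j)=x[i_0,j)$ holds for some $j>i$, and hence for all larger $j$.

Starting from $i_0$, choose the elements of $H$ in increasing order. Take each new $j\in I$ with $x[i_0,j)=c$, and so large that the equality holds for all $i$ chosen earlier. By regularity we can continue for $\lambda$ steps. ∎

## 3. Major sets

Fix a coding in $C$, the tuples $\bar W_\rho$, and for each $u\in M$ a tuple $\bar X_u$ with $\nu\bar X_u=u$. Let $l$ be the number of set variables in $\Theta(\bar X,\bar Y,\bar W)$, let $Th^n$ determine $\Theta$, and put $N_0=|\mathcal T_{n,l}|+2^d$.

**Definition 3.1.** A set $S\subseteq C$ is *major* if $\nu$ takes more than $N_0$ values on some family of tuples that coincide outside $S$. Otherwise $S$ is *minor*.

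Subsets of minor sets are minor, and so are sets with at most one point. The next two statements are the easy part of the analysis of major segments in [GuSh] and [LiSh, §3].

**Lemma 3.2.** *If $C=L+R$, then $L$ or $R$ is minor.*

**Proof.** Otherwise take tuples $\bar A_0,\dots,\bar A_{N_0}$ with distinct values that coincide on $R$, and tuples $\bar B_0,\dots,\bar B_{N_0}$ with distinct values that coincide on $L$. Let $\rho=\{(\nu\bar A_i,\nu\bar B_i):i\le N_0\}$. For some $i\ne j$, the tuples $(\bar A_i,\bar B_i,\bar W_\rho)$ and $(\bar A_j,\bar B_j,\bar W_\rho)$ have the same theory on $L$. Then $(\bar A_j,\bar B_i,\bar W_\rho)$ has the same theory as $(\bar A_i,\bar B_i,\bar W_\rho)$ both on $L$ and on $R$. So it satisfies $\Theta$, although $(\nu\bar A_j,\nu\bar B_i)\notin\rho$. ∎

**Conclusion 3.3.** *After reversing the order if necessary, $C$ has an initial segment $D$ such that $C\setminus D$ and all proper initial segments of $D$ are minor.*

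**Proof.** Let $L$ be the union of the minor initial segments. Every proper initial segment of $L$ is contained in one of them. So if $C\setminus L$ is minor, take $D=L$.

Otherwise $L$ is minor by 3.2. Every proper final segment of $C\setminus L$ has a major complement, so it too is minor. Reverse the order, in $C$ and in $\Theta$, and take $D=C\setminus L$. This changes neither $n$ nor the minor sets. ∎

**Definition 3.4.** Let $S_1,\dots,S_r$ partition $C$. The pieces may be empty and need not be convex. The *shuffling* $[\bar Z_1,\dots,\bar Z_r]$ of tuples of equal length is the tuple that agrees with $\bar Z_m$ on $S_m$ for every $m$.

The partition is *$N$-stable* for a family $\mathcal Z$ of $l$-tuples if $\mathcal Z$ can be coloured with $N$ colours so that
$$Th^n(C,[\bar Z_1,\dots,\bar Z_r])=Th^n(C,\bar Z_1)$$
whenever $\bar Z_1,\dots,\bar Z_r\in\mathcal Z$ have the same colour.

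For finite $F\subseteq M$ we use the finite family
$$\mathcal Z_F=\{(\bar X_u,\bar X_v,\bar W_\rho):u,v\in F,\ \rho\subseteq F^2\}.$$

**Proposition 3.5 (the deciding piece).** *For all $r,N\geq 1$ there is a finite $F\subseteq M$ with the following property. If $S_1,\dots,S_r$ is $N$-stable for $\mathcal Z_F$, then there are a major piece $S_m$ and distinct $x,y\in F$ such that*
$$\nu[\bar X_{z_1},\dots,\bar X_{z_r}]=z_m\qquad\text{for all }z_1,\dots,z_r\in\{x,y\}.$$

**Proof.** Put $k=(rN^3+N_0)(N+1)$. By Ramsey's theorem, choose $F$ so large that every colouring of its $r$-subsets and $(r+1)$-subsets with $2^{r+1}$ colours has a set of size $k$ that is homogeneous for both. Order $F$ linearly. Given an $N$-stable partition, define a partial map from $F^r$ to $M$ by
$$\varphi(u_1,\dots,u_r)=\nu[\bar X_{u_1},\dots,\bar X_{u_r}].$$

STEP 1. Choose $H\subseteq F$ of size $k$ such that each of the statements
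$$\varphi(u_1,\dots,u_r)=u_m\quad(1\le m\le r),\qquad \varphi(v_0,\dots,\widehat{v_j},\dots,v_r)=v_j\quad(0\le j\le r)$$
has a constant truth value on increasing sequences from $H$. The hat marks an omitted entry.

The statements of the second kind are false on $H$. Otherwise, omitting both $v_j$ and $v_{j+1}$ from $v_0<\dots<v_{r+1}$ would give a sequence at which $\varphi$ equals both $v_j$ and $v_{j+1}$. Consequently, *if $\varphi(\bar u)\in H$ for one increasing $\bar u\in H^r$, then there is $m$ such that $\varphi(\bar u)=u_m$ for all increasing $\bar u\in H^r$.*

STEP 2. Cut $H$ into rows of $N+1$ consecutive elements. Let $\pi:H\to H$ map each row bijectively onto the first row, and let $\rho$ be the graph of $\pi$. Give $u\in H$ the colour of $(\bar X_u,\bar X_{\pi u},\bar W_\rho)$. These tuples satisfy $\Theta$, and shuffling them leaves $\bar W_\rho$ unchanged. So by stability, whenever $u_1,\dots,u_r\in H$ have the same colour,
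$$\varphi(\bar u)\in H\quad\text{and}\quad\varphi(\pi u_1,\dots,\pi u_r)=\pi\varphi(\bar u).\tag{2}$$

Some $r$ distinct elements of $H$ have the same colour, so Step 1 supplies an index $m$. Use the first $m-1$ and the last $r-m$ elements of $H$ as the entries other than $u_m$, and let $u_m$ run through the remaining elements. We obtain $k-r+1>N_0$ shufflings that have distinct values and coincide outside $S_m$. Thus $S_m$ is major.

STEP 3. In each row pick two elements of the same colour. Record that colour and the set of their two images under $\pi$. There are at most $N\binom{N+1}{2}\le N^3$ possible records, so some $r$ rows share a record $(c,\{x,y\})$.

Given $z_1,\dots,z_r\in\{x,y\}$, choose $u_i$ in the $i$-th of these rows, of colour $c$ and with $\pi u_i=z_i$. Then $\bar u$ is increasing, and (2) gives $\varphi(\bar z)=\pi\varphi(\bar u)=\pi u_m=z_m$. ∎

**Remark.** Step 1 is an $r$-ary form of Step 3 in the proof of [LiSh, 7.4], which draws on [GuSh]. The proposition is a coloured variant of the familiar fact from universal algebra that an operation preserving all relations on a finite set is a projection.

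## 4. Preservation under shufflings

**Definition 4.1.** A function $h$ from an ordinal $\alpha$ to a finite set is *smooth* if every $\delta<\alpha$ of uncountable cofinality has a club subset on which $h$ is constantly $h(\delta)$.

The smooth functions into $\{0,1\}$ are the characteristic functions of the semi-clubs of [LiSh]. If $g$ and $g'$ are smooth, then so is $i\mapsto(g(i),g'(i))$. Our aim is to show that smooth functions give stable partitions.

**Convention.** Through Lemma 4.6, $\lambda$ is regular and uncountable, and $n,l$ are arbitrary. Let $E$ be the class of ordinals of cofinality $\omega$. A *frame* in a limit ordinal $\delta$ is a closed unbounded subset of $\delta$ whose isolated points, including its least point, lie in $E$. If $\mathrm{cf}\,\delta>\omega$, every club of $\delta$ contains a frame, namely the set of its limit points.

**Definition 4.2.** Let $e\in\mathcal T_{n,l}$, and let $J$ be a frame in $\lambda$. A sequence $s:J\to\mathcal T_{n,l}$ is *$e$-flat* if for all $i\in J$ and $j\in J\cap E$:

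(a) $s_i+e=s_i$ and $e+s_j=e$;

(b) $s[i,j)=s_i$ when $i<j$.

For such a sequence,
$$e+s[0,j)=e\qquad(j\in J\cap E),\tag{3}$$
because $s[0,j)$ is an empty sum or equals $s_{\min J}$.

Let $K\subseteq J$ be another frame in $\lambda$. By (b), restricting $s$ to $K$ amounts to dropping $s[0,\min K)$ and grouping the other terms. So the restriction is $e$-flat and has the same value of $e+\Sigma s$. We may therefore restrict finitely many flat sequences to a common frame inside any given club.

The next lemma is a form of [Sh, Lemma 4.1].

**Lemma 4.3 (flattening).** *Let $x$ map a subset of $\lambda$ into $\mathcal T_{n,l}$. There are theories $b,e$ with $b+e=b$, and an $e$-flat sequence $s$ on a frame $J$, such that*
$$x[0,j)=b\quad\text{and}\quad x[i,j)=s_i\qquad(j\in J\cap E,\ i\in J\cap j).$$
*In particular $\Sigma x=b+\Sigma s$. All this remains true when $s$ is restricted to a smaller frame.*

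**Proof.** Take $H$ and $c$ from 2.3, and let $J$ be the set of limit points of $H$ below $\lambda$. Write $c\omega$ for the sum of $\omega$ copies of $c$. For $i<\lambda$, let $i^*$ be the least element of $H$ above $i$, and put $s_i=x[i,i^*)+c\omega$.

Let $j\in J\cap E$. For $k\in H\cap j$, the interval $[k,j)$ splits into $\omega$ intervals with endpoints in $H$, so $x[k,j)=c\omega$. Hence $x[i,j)=s_i$ for all $i<j$. Moreover,
$$c\omega+s_j=x[k,j)+x[j,j^*)+c\omega=c+c\omega=c\omega,$$
so $s_i+s_j=s_i$ for all $i<\lambda$.

Put $b=s_0$ and $e=s_{\min J}$, and restrict $s$ to $J$. The last identity gives (a) and $b+e=b$. Grouping the terms of $x$ between consecutive points of $J$ gives (b) and $\Sigma x=b+\Sigma s$. The same grouping works for a smaller frame. ∎

The next lemma corresponds to [LiSh, 4.5]. It is the reason for requiring smoothness.

**Lemma 4.4 (gluing).** *Let $s^1,\dots,s^r$ be $e$-flat on $J$, and let $h:\lambda\to\{1,\dots,r\}$ be smooth. Then the sequence $u_j=s^{h(j)}_j$, $j\in J$, is $e$-flat.*

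**Proof.** Condition (a) is inherited. It implies $u_i+u_k=u_i+e+u_k=u_i$ for $i\in J$ and $k\in J\cap E$.

We prove (b) by induction on $j\in J\cap E$. Let $i\in J\cap j$ and $\delta=\sup(J\cap j)$. If $\delta=i$, there is nothing to prove. If $i<\delta<j$ and $\delta\in E$, then $u[i,j)=u[i,\delta)+u_\delta=u_i+u_\delta=u_i$.

In the two remaining cases there is a frame $K\subseteq J\cap(i,\delta)$ in $\delta$ on which $h$ has a constant value $m$:

- If $\delta=j$, take an $\omega$-sequence of isolated points of $J$ cofinal in $j$, and thin it out.
- If $i<\delta<j$ and $\mathrm{cf}\,\delta>\omega$, then $J\cap\delta$ is a club of $\delta$, and smoothness gives such a $K$ with $m=h(\delta)$.

For consecutive points $k<k'$ of $K$, the induction hypothesis gives $u[k,k')=u_k=s^m_k=s^m[k,k')$. Sum these equalities, and add $u_\delta=s^m_\delta$ if $\delta<j$. With $k_0=\min K$ we get $u[k_0,j)=s^m[k_0,j)=u_{k_0}$. Hence
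$$u[i,j)=u[i,k_0)+u_{k_0}=u_i+u_{k_0}=u_i.\qquad∎$$

We now describe what a sequence contributes on a set $a\subseteq\lambda$. The invariant below takes the place of $a$-$WTh$ in [LiSh], and the induction that follows is in the style of Feferman and Vaught [FV]. "Almost all" means all outside a nonstationary set.

**Definition 4.5.** For a flat sequence $s$, define $\tau_a(s)$ by recursion on the depth of its theories. At depth $0$ put $\tau_a(s)=\emptyset$. If $s$ takes values in $\mathcal T_{n+1,l}$, put
$$\tau_a(s)=\{(f,\tau_a(t)):\ f\in\mathcal T_{n,l+1},\ t\text{ is }f\text{-flat},\ t_j\in s_j\text{ for almost all }j\in a\}.$$

By induction, $\tau_a(s)$ ranges over a finite set that depends only on the depth and on $l$, not on $\lambda$ or $a$. Sequences that agree at almost all points of $a$ have the same $\tau_a$.

**Lemma 4.6.** *Let $h:\lambda\to\{1,\dots,r\}$ be smooth, with fibres $a_1,\dots,a_r$. If $s,s'$ are $e$-flat and $\tau_{a_m}(s)=\tau_{a_m}(s')$ for every $m$, then $e+\Sigma s=e+\Sigma s'$.*

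**Proof.** We use induction on the depth, for all $l$ at once. At depth $0$ both sides equal $e$. This follows from (3), since the failure of an atomic statement is witnessed by at most two points.

At a positive depth it suffices, by symmetry, to prove one inclusion. By (1), a member of $e+\Sigma s$ has the form $\Sigma x$, where $x$ is defined on $\{0\}\cup\operatorname{dom}s$, with $x_0\in e$ and $x_j\in s_j$. Apply 4.3 to $x$. We obtain $b,f$ and an $f$-flat sequence $t$, on a frame $K\subseteq\operatorname{dom}s$, such that
$$\Sigma x=b+\Sigma t,\qquad b+f=b.$$
By (1) and (3), $b=x[0,\min K)\in e$. For consecutive points $j<j'$ of $K$, we likewise have $t_j=x[j,j')\in s[j,j')=s_j$.

Thus $(f,\tau_{a_m}(t))\in\tau_{a_m}(s)=\tau_{a_m}(s')$ for each $m$. So there is an $f$-flat sequence $t^m$ with $\tau_{a_m}(t^m)=\tau_{a_m}(t)$, such that $t^m_j\in s'_j$ for almost all $j\in a_m$. Restrict $s'$ and all the $t^m$ to a common frame that avoids the exceptional points, and put $t'_j=t^{h(j)}_j$ on this frame.

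By 4.4, $t'$ is $f$-flat. Also $\tau_{a_m}(t')=\tau_{a_m}(t^m)=\tau_{a_m}(t)$ for every $m$. The induction hypothesis gives $f+\Sigma t=f+\Sigma t'$, and adding $b$ on the left gives $\Sigma x=b+\Sigma t'$. Since $b\in e$ and $t'_j\in s'_j$ for all $j$ in the frame, (1) shows that $\Sigma x\in e+\Sigma s'$. ∎

**Theorem 4.7 (preservation).** *For all $n,l,r$ there is $N$ with the following property. Let $D$ be an initial segment of a chain $C$, of infinite cofinality $\lambda$, and let $\mathcal Z$ be a finite family of $l$-tuples in $C$. Then $D$ is a sum $\sum_{i<\lambda}D_i$ of possibly empty segments such that:*

(i) *$\bigcup_{i<\gamma}D_i\ne D$ for every $\gamma<\lambda$;*

(ii) *for every smooth $h:\lambda\to\{1,\dots,r\}$, the partition of $C$ into the sets $\bigcup_{h(i)=m}D_i$ $(1\le m\le r)$ and $C\setminus D$ is $N$-stable for $\mathcal Z$.*

**Proof.** Using a cofinal sequence, write $D=\sum_{i<\lambda}C_i$ with every $C_i$ nonempty.

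Suppose first that $\lambda=\omega$. By Ramsey's theorem we can group the $C_i$ into segments $D_0,D_1,\dots$ so that each $\bar Z\in\mathcal Z$ has the same theory on all the sums $D_i+\dots+D_j$ with $1\le i\le j$. Colour $\bar Z$ by its theories on $D_0$, $D_1$ and $C\setminus D$. Stability follows from 2.2.

Now suppose that $\lambda>\omega$. For each $\bar Z\in\mathcal Z$ apply 4.3 to $x_i=Th^n(C_i,\bar Z)$. This gives $b^{\bar Z}$, $e^{\bar Z}$ and $s^{\bar Z}$, with a common frame $J$. Put
$$D_0=\sum_{i<\min J}C_i,\qquad D_j=\sum_{j\le i<j'}C_i\quad(j<j'\text{ consecutive in }J),$$
and let the other $D_i$ be empty. Then (i) holds, and $\bar Z$ has theory $b^{\bar Z}$ on $D_0$ and theory $s^{\bar Z}_j$ on $D_j$ for $j\in J$.

Given $h$, with fibres $a_1,\dots,a_r$, colour $\bar Z$ by
$$b^{\bar Z},\quad e^{\bar Z},\quad Th^n(C\setminus D,\bar Z),\quad \tau_{a_1}(s^{\bar Z}),\ \dots,\ \tau_{a_r}(s^{\bar Z}).$$
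The number of colours is bounded in terms of $n,l,r$.

Let $\bar Z_1,\dots,\bar Z_{r+1}$ have the same colour, with first entries $b,e,q$. Their shuffling has theory $b+\Sigma u+q$, where $u$ is glued from $s^{\bar Z_1},\dots,s^{\bar Z_r}$ along $h$. The sequence $u$ is $e$-flat by 4.4, and $\tau_{a_m}(u)=\tau_{a_m}(s^{\bar Z_m})=\tau_{a_m}(s^{\bar Z_1})$ for every $m$. Since $b+e=b$, Lemma 4.6 gives
$$b+\Sigma u+q=b+\Sigma s^{\bar Z_1}+q=Th^n(C,\bar Z_1).\qquad∎$$

## 5. The forcing

**Context.** $V\models\mathrm{GCH}$. Regular cardinals are infinite.

We add $\lambda^+$ semi-clubs to each regular $\lambda$, as in [LiSh], but use an Easton product [Ea] in place of an iteration.

**Definition 5.1.** A *coordinate* is a pair $(\mu,\xi)$ with $\mu$ regular and $\xi<\mu^+$. Its *level* is $\mu$. A condition $p\in P$ is a function on a set of coordinates such that:

(a) each entry $p(\mu,\xi)$ is a smooth function from a successor ordinal below $\mu$ into $\{0,1\}$;

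(b) for every regular $\lambda$, fewer than $\lambda$ coordinates of $p$ have level at most $\lambda$.

A condition is strengthened by adding coordinates and end-extending entries.

Splitting by level gives $P=P_{\le\lambda}\times P_{>\lambda}$. For regular $\lambda$, antichains of $P_{\le\lambda}$ have size at most $\lambda$. Indeed, $\lambda^{<\lambda}=\lambda$, so among $\lambda^+$ conditions there are $\lambda^+$ whose domains form a $\Delta$-system, and two of these agree on the root.

**Lemma 5.2.** *Let $\lambda$ be regular, and let $\langle\Delta_i:i<\lambda\rangle$ be a definable sequence of dense subclasses of $P$. For densely many $q\in P_{>\lambda}$ there are maximal antichains $A_i\subseteq P_{\le\lambda}$ $(i<\lambda)$ such that $p\cup q$ extends a member of $\Delta_i$ whenever $p\in A_i$.*

**Proof.** Start with any $q_0\in P_{>\lambda}$ and with all the $A_i$ empty. We build a descending sequence of conditions $q_\eta\in P_{>\lambda}$.

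Suppose that some $A_i$ is not maximal at stage $\eta$. Choose $p\in P_{\le\lambda}$ incompatible with all its members, and $q'\le q_\eta$ in $P_{>\lambda}$, such that $p\cup q'\in\Delta_i$. Add $p$ to $A_i$, and obtain $q_{\eta+1}$ by appending a $0$ to every entry of $q'$.

At a limit $\eta<\lambda^+$, take coordinatewise unions and again append a $0$ to every entry. The bounds on lengths and domains persist, because we unite at most $\lambda$ conditions and all levels exceed $\lambda$. Each entry is smooth at its new last position $\delta$, because the zeros appended earlier occupy a club of $\delta$. So $q_\eta$ is a condition.

Each $A_i$ receives at most $\lambda$ elements. Hence the construction stops at some $\eta<\lambda^+$, and $q_\eta$ is as required. ∎

A class forcing is *pretame* if, for every condition and every definable set-indexed sequence of dense classes $\Delta_i$, there are a stronger condition $q$ and a sequence of sets $d_i\subseteq\Delta_i$, each predense below $q$. We use the standard theorem, due to M. Stanley, that a pretame forcing satisfies the forcing theorem and preserves the axioms of ZFC other than Power Set ([Fr, Chapter 2]; [HKS, Theorems 2.4 and 3.1]). By 5.2, $P$ is pretame. Let $G$ be $P$-generic.

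**Conclusion 5.3.** *If $\lambda$ is regular in $V$, every $B\subseteq\lambda$ in $V[G]$ has a $P_{\le\lambda}$-name that involves at most $\lambda$ coordinates. Hence $V[G]\models\mathrm{ZFC}$.*

**Proof.** Take a name $\dot B$ for $B$, and let $\Delta_i$ consist of the conditions deciding "$i\in\dot B$". Choose $q\in G$ and antichains $A_i$ as in 5.2. Then
$$\{(\check\imath,p):i<\lambda,\ p\in A_i,\ p\cup q\Vdash i\in\dot B\}$$
is a name as required. So the subsets of $\lambda$ form a set in $V[G]$. As $\lambda$ can be arbitrarily large, Power Set follows. ∎

The next proposition is all that we need from $V[G]$.

**Proposition 5.4.** *In $V[G]$, let $\lambda$ be regular and let $\mathcal X$ be a finite set of sequences $\lambda\to\mathcal T_{n,l}$. There are smooth $g,g':\lambda\to\{0,1\}$ and $\gamma<\lambda$ such that $g(i)\ne g'(i)$ for all $i\ge\gamma$, and*
$$\sum_{i<\lambda}x_i^{g(i)}=\sum_{i<\lambda}x_i^{g'(i)}\qquad\text{for all }x^0,x^1\in\mathcal X.$$

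**Proof.** Note that $\lambda$ is also regular in $V$. Code an enumeration of $\mathcal X$ by a set $B\subseteq\lambda$, and take a name $\dot B$ as in 5.3. Choose a coordinate $c$ of level $\lambda$ that does not occur in $\dot B$. Let $g$ be the union of the entries of $G$ at $c$, with canonical name $\dot g$.

Entries can be padded with zeros, so $g$ has domain $\lambda$. It is smooth, since an ordinal of uncountable cofinality in $V[G]$ has uncountable cofinality in $V$, and clubs remain clubs.

Let $\Phi(B,g)$ be the finite list of the sums on the left-hand side. The operation $\Phi$ is defined in $V[G]$ by a formula of set theory with ground-model parameters. Its value $v=\Phi(B,g)$ is hereditarily finite, so $v\in V$. Choose $p\in G$, with $c\in\operatorname{dom}p$, that forces $\Phi(\dot B,\dot g)=\check v$. Let $\gamma$ be the length of $p(c)$.

Let $\sigma$ interchange $0$ and $1$ at all positions $\ge\gamma$ of the entry at $c$. Since $\gamma$ is a successor ordinal, this preserves smoothness. Thus $\sigma$ is an automorphism of $P$ fixing $p$ and $\dot B$. The generic filter $\sigma[G]$ contains $p$ and gives the same extension $V[G]$. It evaluates $\dot B$ as $B$, and $\dot g$ as the function $g'$ obtained by complementing $g$ from $\gamma$ on. So $g'$ is smooth and $\Phi(B,g')=v$. ∎

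## 6. The contradiction

**Theorem 6.1.** *In $V[G]$ no chain has a coding.*

**Proof.** Work in $V[G]$ and suppose that $C$ has a coding. Use the notation of §3, and take $D$ from 3.3.

STEP 1. Suppose that $D$ is empty or has a last point. Then $C$ is a sum of three minor segments, possibly empty. Colouring each tuple by its theories on these segments shows that this partition is $N_0^3$-stable for every family. By 3.5 it has a major piece, which is absurd. So $D$ has infinite cofinality $\lambda$.

STEP 2. Make the following choices, in order:

- $N$ from 4.7, for $r=4$;
- $F$ from 3.5, for this $N$ and five pieces;
- $D=\sum_{i<\lambda}D_i$ from 4.7, for the family $\mathcal Z_F$;
- $g,g',\gamma$ from 5.4, for the sequences $\langle Th^n(D_i,\bar Z):i<\lambda\rangle$ with $\bar Z\in\mathcal Z_F$.

The function $i\mapsto(g(i),g'(i))$ is smooth. Hence $C\setminus D$ and the four sets
$$S_{jk}=\bigcup\{D_i:g(i)=j,\ g'(i)=k\}\qquad(j,k\in\{0,1\})$$
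form a partition that is $N$-stable for $\mathcal Z_F$. Proposition 3.5 supplies a major deciding piece and distinct $x,y\in F$. The piece $C\setminus D$ is minor. So are $S_{00}$ and $S_{11}$, which lie in the proper initial segment $\bigcup_{i<\gamma}D_i$ of $D$. The deciding piece is therefore $S_{01}$ or $S_{10}$.

STEP 3. Let $\bar Y$ agree with $\bar X_y$ on the segments $D_i$ with $g(i)=1$, and with $\bar X_x$ everywhere else in $C$. Define $\bar Y'$ in the same way from $g'$. Both are shufflings along our five pieces. On the deciding piece, one of them uses $\bar X_x$ and the other uses $\bar X_y$. Hence
$$\{\nu\bar Y,\ \nu\bar Y'\}=\{x,y\}.\tag{4}$$

Now let $\rho=\{(x,x)\}$. Apply the equality in 5.4 to the sequences of theories of $(\bar X_x,\bar X_x,\bar W_\rho)$ and $(\bar X_y,\bar X_y,\bar W_\rho)$. It says that $(\bar Y,\bar Y,\bar W_\rho)$ and $(\bar Y',\bar Y',\bar W_\rho)$ have the same theory on $D$. They coincide on $C\setminus D$, so both satisfy $\Theta$ or neither does. That is, $\nu\bar Y=x$ if and only if $\nu\bar Y'=x$, which contradicts (4). ∎

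Together with 1.2, 1.4 and 5.3, this proves the theorem of the introduction:

**Theorem 6.2.** *The extension $V^P$ satisfies ZFC, and in it neither $T$ nor Peano arithmetic is interpretable, or weakly interpretable, in the monadic second-order theory of chains.* ∎
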